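\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Flux--Magnetization Duality and Finite-Size Luttinger Liquid
Relation in a Two-Component Quantum System with Hyperbolic Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove an exact duality between flux and magnetization for the
one-dimensional, two-component SC model on a ring. For every particle number,
ring length and interaction strength $s>-1$, each energy level with
magnetization $m$ and flux $2\pi(1+s)m'$, $|m'|\le m$, is also a level with
magnetization $m'$ and flux $2\pi(1+s)m$. The proof starts from the Hamiltonian
and uses no Bethe Ansatz. For $-1<s<0$, two of these degeneracies turn the
Luttinger liquid relation $D\chi^{-1}=v_s^2$ and the formula
$\chi^{-1}=2\pi(1+s)v_s$ into identities between energy levels of a finite
ring. Their usual thermodynamic form then requires only that these levels be
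asymptotically quadratic in the flux.
\end{abstract}

\maketitle

A one-dimensional quantum liquid responds to a flux with a stiffness $D$ and to
a magnetic field with a susceptibility $\chi$, and it carries spin waves of
velocity $v_s$. Haldane's Luttinger liquid theory \cite{hal} asserts that
$D\chi^{-1}=v_s^2$. In solvable models this is usually verified from the
integral equations of the Bethe Ansatz. Rigorous results are scarcer. The
relation has been proved for weakly interacting lattice fermions \cite{bm}, and
the Gaussian scaling limit of the six-vertex model, which underlies the
Heisenberg-Ising (H-I) chain, has recently been established \cite{sixv}. These
results concern lattice systems of infinite size.

For the continuum sinh-cosh (SC) model \cite{sr93} with $-1<s<0$, R\"omer and
Sutherland \cite{rs} derived the Luttinger relation together with
$\chi^{-1}=2\pi(1+s)v_s$. They start from the asymptotic Bethe Ansatz, which is
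not exact on a finite ring. Following the analysis of the H-I chain in
Ref.~\cite{ss}, they also noticed that at flux $2\pi(1+s)$ one root of the
ground state equations escapes to infinity, leaving the equations for one
down-spin less \cite{rs2}.

We show in this Letter that both relations stem from an exact symmetry of the
Hamiltonian, which acts on all levels of a ring of any length $L$. Put $g=1+s>0$
and sum the pair potential over its periodic images,
$V(x)=\sum_{r\in\mathbb Z}\sinh^{-2}(x+rL)$. The SC Hamiltonian is then
\begin{equation}
H=-\frac12\sum_{j=1}^N\frac{\partial^2}{\partial x_j^2}
  +g(g-1)\sum_{j<k}V(u_j-u_k),
\label{ham}
\end{equation}
with $u_j=x_j$ for spin $\sigma_j=+1$ and $u_j=x_j+i\pi/2$ for $\sigma_j=-1$.
The shift converts $\sinh^{-2}$ into $-\cosh^{-2}$ for unlike particles. At
magnetization $m$ there are $N_\pm=N/2\pm m$ particles of each kind. Wave
functions are symmetric in like particles and gain a factor
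$e^{2\pi i\alpha_\sigma}$ when a particle of spin $\sigma$ goes around the ring.
We write $\alpha_\sigma=\nu+\sigma\varphi/2$, so that the relative flux is
$\Phi=2\pi\varphi$.

Let $\kappa=2\pi/L$, $\epsilon=e^{-\pi^2/L}$, $z_j=e^{i\kappa x_j}$ and
$p^\sigma_r=\sum_{\sigma_j=\sigma}z_j^r$. The Fourier series of the elliptic
function $V$ gives $H=\kappa^2(H_0+W)+g(1-g)N(N-1)/L$, with
\begin{equation}
W=g(1-g)\sum_{r\ge1}\sum_{\sigma}\frac{r}{1-\epsilon^{2r}}
\left[\epsilon^{2r}\left(p^\sigma_rp^\sigma_{-r}-N_\sigma\right)
+\epsilon^{r}p^\sigma_rp^{-\sigma}_{-r}\right].
\label{W}
\end{equation}
Here $H_0$ describes two independent trigonometric Sutherland gases, one for
each spin. It has the complete orthogonal set of eigenfunctions \cite{mac}
\begin{equation}
w(x)\,J_{\lambda^+}J_{\lambda^-}\prod_jz_j^{\alpha_{\sigma_j}},\qquad
w(x)=\prod_{j<k,\ \sigma_j=\sigma_k}
\left|\sin\frac{\kappa(x_j-x_k)}2\right|^g,
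\label{basis}
\end{equation}
where $\lambda^\sigma$ is a nonincreasing sequence of $N_\sigma$ integers and
$J_{\lambda^\sigma}$ is the Jack polynomial, of parameter $1/g$, in the $z_j$ of
spin $\sigma$. The eigenvalues are
\begin{equation}
\frac12\sum_\sigma\sum_{j=1}^{N_\sigma}
\left[\lambda^\sigma_j+\alpha_\sigma+\frac g2(N_\sigma+1-2j)\right]^2 .
\label{e0}
\end{equation}
Since $W$ is bounded, this defines $H$ as a self-adjoint operator with discrete
spectrum and with the usual behavior $|x_j-x_k|^{1+s}$ at collisions of like
particles.

The total momentum is $P=\kappa(N\nu+m\varphi+\ell)$, where the integer $\ell$ is
the sum of all $\lambda_j^\sigma$. We denote by ${\cal S}(m,\varphi,\ell)$ the
spectrum of the internal energy $H-P^2/2N$ at fixed $\ell$, counted with
multiplicity. By Galilean invariance it does not depend on $\nu$. Raising all
$\lambda_j^\sigma$ by one, raising only the $\lambda_j^+$, and reversing all
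spins give, respectively,
\begin{equation}
\begin{split}
{\cal S}(m,\varphi,\ell+N)&={\cal S}(m,\varphi,\ell),\\
{\cal S}(m,\varphi,\ell+N_+)&={\cal S}(m,\varphi+1,\ell),\\
{\cal S}(-m,-\varphi,\ell)&={\cal S}(m,\varphi,\ell).
\end{split}
\label{triv}
\end{equation}
We will prove that for all $N$, $L$, $\ell$ and $g>0$, and any two allowed
magnetizations with $m\ge|m'|$,
\begin{equation}
{\cal S}(m,gm',\ell)\subset{\cal S}(m',gm,\ell),
\label{dual}
\end{equation}
multiplicities included.

For the H-I chain, the analogous inclusion is a known consequence of its quantum
group and Temperley-Lieb symmetry, and the use of such degeneracies to constrain
the continuum limit goes back to that work \cite{ps}. For $N=2$,
Eq.~(\ref{dual}) reduces to a coincidence between Wangerin and Floquet
eigenvalues of Lam\'e's equation found by Volkmer \cite{vol}. To reach arbitrary
$N$, we first construct an integral operator that intertwines the two sectors.
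We then show that it is injective at $g=1$, and finally continue the spectra
analytically in $g$.

Let us begin with the integral operator. We set $\nu=0$ and introduce a second
set of $N$ particles, with coordinates $y_k$, spins $\sigma_k'$, magnetization
$m'$ and particle numbers $N'_\pm$. We put $u_k'=y_k+i\pi/4$ for $\sigma'_k=+1$
and $u_k'=y_k+3i\pi/4$ for $\sigma'_k=-1$. With the odd theta function
\begin{equation}
\vartheta(u)=\sin\frac{\kappa u}2\prod_{r\ge1}
\left(1-\epsilon^{2r}e^{i\kappa u}\right)
\left(1-\epsilon^{2r}e^{-i\kappa u}\right)
\end{equation}
we form
\begin{equation}
F=\frac{\prod_{j<k}\vartheta(u_j-u_k)^g\,\vartheta(u'_j-u'_k)^g}
       {\prod_{j,k}\vartheta(u'_k-u_j)^g}.
\label{F}
\end{equation}
Langmann's kernel identity \cite{lan} states that any branch of $F$ obeys
$H_xF=H_yF$ for complex arguments away from its singularities. Such kernels have
been used as integral operators for one component \cite{rui}, and their form
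with shifted arguments is noted in Ref.~\cite{bll}. Because $F$ is translation
invariant, the identity survives multiplication by any smooth function $f$ of
$R=\sum y_k-\sum x_j$. Indeed, the terms in $f''$ cancel, and those in $f'$ add
up to $f'(\sum\partial_{x_j}+\sum\partial_{y_k})F=0$.

Our $2N$ variables lie on four horizontal lines. For two variables on the same
line we take $|\vartheta|^g$ in Eq.~(\ref{F}). For two variables on different
lines we take the argument $u$ to be the upper one minus the lower one, so that
$0<{\rm Im}\,u<\pi$. In this strip $\vartheta(u)$ equals
$\frac i2e^{-i\kappa u/2}$ times a product of factors $1-\zeta$ with
$|\zeta|<1$. The powers of this product are smooth and periodic, so all
nonperiodic behavior comes from the exponential.

Assign a charge $c=1$ to each $u_j$ and $c=-1$ to each $u'_k$. Collecting the
exponentials, we see that a variable of charge $c$ carries a plane wave of wave
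number $\kappa\eta$, with $\eta=gc(c_>-c_<)/2$. Here $c_>$ and $c_<$ are the
total charges above and below its line. From bottom to top, the lines have
charges $N_+$, $-N_+'$, $N_-$ and $-N_-'$. Defining $\gamma=g(N/2+m-m')/2$, we
find
\begin{equation}
\eta=-\gamma-\sigma_j\frac{gm'}2\quad\mbox{for }x_j,\qquad
\eta=\gamma+\sigma_k'\frac{gm}2\quad\mbox{for }y_k .
\label{eta}
\end{equation}
We remove the common term $\gamma$ by choosing
\begin{equation}
K(y,x)=F\,e^{i\kappa\beta R}\,
\vartheta\Big(\sum_ku_k'-\sum_ju_j+\xi\Big),\qquad \beta=\frac12-\gamma,
\label{K}
\end{equation}
with a complex constant $\xi$ to be fixed below. The term $1/2$ in $\beta$
compensates for the antiperiodicity of the last factor. Thus $K$ has twist
$\varphi=gm$ in $y$, and its complex conjugate $\bar K$ has twist $\varphi=gm'$
in $x$. The bounded operator $(K\psi)(y)=\int K(y,x)\psi(x)\,d^Nx$ therefore
maps the sector $(m,gm')$ into the sector $(m',gm)$.

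We must check that collisions produce no boundary terms. Call a function regular
if it is $w\prod z_j^{\alpha_{\sigma_j}}$ times a smooth periodic function that
is symmetric in like particles. After the factor $w$ is removed, the singular
part of $H$ becomes $-\frac12w^{-2}\nabla\cdot w^2\nabla$. This operator
preserves smooth symmetric functions, and it is symmetric with respect to the
weight $w^2$, which vanishes at collisions. The complete set (\ref{basis}) is
regular. Hence every regular function lies in the domain of $H$, and $H$ acts on
it as the differential operator (\ref{ham}). Now $K\psi$ is regular in $y$, and
$\bar K(y,\cdot)$ is regular in $x$. For $H\psi=E\psi$ we thus have
\begin{equation}
H_y(K\psi)(y)=\int(H_xK)\,\psi\,d^Nx
=\langle H\bar K(y,\cdot),\psi\rangle=E\,(K\psi)(y).
\label{inter}
\end{equation}
Also, $K$ commutes with translations. Since $P=\kappa(gmm'+\ell)$ in both
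sectors, $K$ preserves $\ell$ and the internal energy.

It remains to show that no level is lost. Consider first $g=1$. Multiplication
by the product of the signs of $\sin[\kappa(x_j-x_k)/2]$ over like pairs maps
the system unitarily to free fermions. Their momenta lie in
$\kappa[\mathbb Z+\alpha_\sigma+(N_\sigma-1)/2]$, which equals
$\kappa(\mathbb Z+\beta)$ for both spins in both sectors. The same signs remove
the absolute values from $F$. The determinant formula of Frobenius \cite{fro}
then gives
\begin{equation}
K\propto\det_{k,j}\left[e^{i\kappa\beta(y_k-x_j)}\phi(u_k'-u_j)\right],\qquad
\phi(u)=\frac{\vartheta(u+\xi)}{\vartheta(u)\vartheta(\xi)} ,
\label{frob}
\end{equation}
provided that $t=e^{i\kappa\xi}$ is not an integer power of $\epsilon^2$. The
function $\phi$ has period $L$, obeys $\phi(u+i\pi)=\phi(u)/t$, and has a simple
pole at $u=0$. Comparing its Fourier series on the two sides of the real axis,
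we obtain
\begin{equation}
\phi(u)\propto\sum_{r\in\mathbb Z}\frac{e^{i\kappa ru}}{1-t\epsilon^{2r}},
\qquad 0<{\rm Im}\,u<\pi .
\end{equation}
The imaginary part of $u'_k-u_j$ is $\pi/4$ for equal spins, $3\pi/4$ for
$(\sigma',\sigma)=(-,+)$, and $-\pi/4$ for $(\sigma',\sigma)=(+,-)$. In the last
case we use $\phi(u)=t\phi(u+i\pi)$. The one-particle kernel in
Eq.~(\ref{frob}) therefore conserves the momentum $\kappa(r+\beta)$, and acts on
the spin as a nonzero multiple of
\begin{equation}
A_r=\begin{pmatrix}1&t\epsilon^r\\ \epsilon^r&1\end{pmatrix}.
\end{equation}
Up to a constant, $K$ is the block from $m$ to $m'$ of the $N$-th exterior power
of this one-particle operator.

In particular, $K$ preserves the occupation number of each momentum. Fix these
numbers. A doubly occupied momentum contributes the factor
$\det A_r=1-t\epsilon^{2r}\ne0$. The singly occupied momenta form a finite set
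of spins $1/2$, on which we have $\bigotimes_rA_r$. At $t=0$, conjugation by the
matrices ${\rm diag}(1,\epsilon^r)$ turns this product into $\exp S^-$, with
$S^-$ the total spin lowering operator. Its block from $m$ to $m'$ is
$(S^-)^{m-m'}/(m-m')!$. This is injective for $m\ge|m'|$, because every spin
multiplet that contains $m$ also contains $m'$. Some maximal minor of the block
is thus a nonzero polynomial in $t$. There are countably many occupation
patterns, so we may fix $t\neq0$ outside the zeros of all these polynomials.
With this choice $K$ is injective at $g=1$.

Let us now vary $g$ at fixed $L$ and $t$. We identify each sector with a fixed
sequence space by means of the normalized functions (\ref{basis}). Then $H_0$ is
diagonal, and the part of Eq.~(\ref{e0}) that depends on $g$ is at most linear
in $\lambda^\pm$. So $H_0$ is holomorphic in $g$, with a fixed domain and compact
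resolvent. We claim that $W$ is bounded and holomorphic near every $g_0>0$.

To see this, consider one species and normalize $J_\lambda(1,\ldots,1)=1$. With
$q_{ij}=\lambda_i-\lambda_j+g(j-i)$, the Pieri rule \cite{mac} for the
elementary symmetric polynomials $e_l$ reads
\begin{equation}
e_lJ_\lambda=\sum_{|I|=l}\ \prod_{i\in I,\,j\notin I}
\frac{q_{ij}+g}{q_{ij}}\;J_{\lambda+1_I}.
\end{equation}
Here $1_I$ raises the entries in $I$ by one, and only nonincreasing sequences
are kept. The same rule applies to the adjoint
$\bar e_l=e_{N_\sigma-l}/e_{N_\sigma}$. A matrix element of $e_l$ between
normalized states is the geometric mean of the coefficients for $e_l$ and
$\bar e_l$, i.e.,
\begin{equation}
\prod_{i\in I,\,j\notin I}
\left[\frac{(q_{ij}+g)(q_{ij}+1-g)}{q_{ij}(q_{ij}+1)}\right]^{1/2}.
\label{pieri}
\end{equation}
Each bracket is invariant under $q\to-q-1$. For $i<j$ we have $q_{ij}=b+gh$,
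with integers $b\ge0$ and $1\le h<N$. For $i>j$ the same is true of $-q_{ij}-1$,
since then $\lambda_j>\lambda_i$. Written in this form, all four linear factors
have positive real part when ${\rm Re}\,g>0$. The matrix elements (\ref{pieri})
are therefore holomorphic in this half plane, and bounded on its compact subsets
uniformly in $\lambda$. As finite sums of weighted shifts, $e_l$ and $\bar e_l$
are bounded holomorphic operators.

The power sums follow from $G(\zeta)=\sum_l(-\zeta)^le_l$, through
$-G'G^{-1}=\sum_{r\ge1}p_r\zeta^{r-1}$. At $g=g_0$, $G$ is multiplication by
$\prod(1-\zeta z_j)$, which has a uniformly bounded inverse for
$|\zeta|\le\epsilon^{1/4}$. This remains true for complex $g$ close to $g_0$. By
Cauchy's formula $p_r$ is holomorphic there, with norm $O(\epsilon^{-r/4})$, and
$p_{-r}$ is treated in the same way using $\bar e_l$. The terms of
Eq.~(\ref{W}) are then $O(r\epsilon^{r/2})$ in norm, which proves the claim.

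Thus $H$ is a self-adjoint holomorphic family of type (A) with compact
resolvent. By the Rellich-Kato theorem \cite{kato}, each of our two sectors has,
at fixed $\ell$, a complete orthonormal set of eigenvectors which, together with
their eigenvalues, are real-analytic for all $g>0$. In coordinate space these
eigenvectors are $L^2$-continuous in $g$, since the functions (\ref{basis}) are.
The operator $K$ is continuous in norm.

Suppose that $\mu$ such eigenvectors in the sector $(m,gm',\ell)$ share the same
eigenvalue function $E(g)$. Their images under $K$ are linearly independent at
$g=1$, and hence for all $g$ in some interval around $1$. By
Eq.~(\ref{inter}), at each such $g$ there are $\mu$ analytic branches of the
sector $(m',gm,\ell)$ that take the value $E(g)$. There are only countably many
sets of $\mu$ branches, so one set does this for uncountably many $g$. Its
members then equal $E(g)$ for all $g>0$. Different functions $E(g)$ are matched
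with disjoint sets of branches. This completes the proof of Eq.~(\ref{dual}).

We now turn to the Luttinger relation, and take $N=2n$ and $-1<s<0$, i.e.,
$0<g<1$. For $m=1$ and $m'=0$, Eqs.~(\ref{dual}) and (\ref{triv}) give
\begin{align}
{\cal S}(1,0,0)&\subset{\cal S}(0,g,0),\label{inc1}\\
{\cal S}(1,1,0)={\cal S}(1,0,n+1)&\subset{\cal S}(0,g,n+1)
={\cal S}(0,1-g,1).\label{inc2}
\end{align}
To identify individual levels we follow them from high density, as in the
perturbation theory of Ref.~\cite{kt}. By Eq.~(\ref{W}), $H_0+W$ is holomorphic
in $\epsilon$ for $|\epsilon|<1$. A simple eigenvalue of $H_0$ therefore
continues to a unique analytic branch for all $L$.

Consider the neutral sector $m=0$ at $\epsilon=0$, and let
$a_\sigma=\sum_j\lambda_j^\sigma$. Measured from the Fermi sea $\lambda^\pm=0$,
the energy (\ref{e0}) is
\begin{equation}
\frac\varphi2(a_+-a_-)+\frac12\sum_{\sigma,j}(\lambda_j^\sigma)^2
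+\frac g2\sum_\sigma\sum_{j<k}(\lambda^\sigma_j-\lambda^\sigma_k).
\label{exc}
\end{equation}
The middle term is at least $(|a_+|+|a_-|)/2$. For $\ell=0$ and $|\varphi|<1$,
Eq.~(\ref{exc}) is thus positive unless $\lambda^\pm=0$, so the Fermi sea is the
unique lowest state. For $\ell=1$, the difference $a_+-a_-$ is odd. Moreover,
if $n>1$, one of the two sequences is not constant, so the last term is at least
$g(n-1)/2$. For $0<\varphi<1$ the minimum is therefore
$[1-\varphi+g(n-1)]/2$. It is attained only by the one-phonon state
$\lambda^+=0$, $\lambda^-=(1,0,\ldots,0)$, and it equals $gn/2$ at
$\varphi=1-g$.

Let $E(m,\varphi)$ be the branch of ${\cal S}(m,\varphi,0)$ that starts from the
Fermi sea. Let $E^*$ be the branch of ${\cal S}(0,1-g,1)$ that starts from the
one-phonon state. At $\epsilon=0$, in units of $\kappa^2$ and relative to
$E(0,0)$, Eq.~(\ref{e0}) gives the internal energies
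\begin{equation}
E(m,\varphi)=\frac{g^2nm^2}4+\frac{(n^2-m^2)\varphi^2}{4n},\qquad
E^*=\frac{n(1-g)^2}4+\frac{gn}2-\frac1{4n}.
\end{equation}
So $E(1,0)=E(0,g)$ and $E(1,1)=E^*$ in this limit. For small $\epsilon$, the
right-hand side of Eq.~(\ref{inc1}) or (\ref{inc2}) has exactly one level near
the corresponding value, while the left-hand side has at least one. These levels
must coincide. In particular, the two levels with $m=1$ are simple and lowest in
their sectors, so their branches are well defined. By analyticity in $L$ we
conclude that
\begin{equation}
E(1,0)=E(0,g),\qquad E(1,1)=E^*
\label{two}
\end{equation}
for every $L$. Note that $E(0,0)$ and $E(1,0)$ are always the true ground state
energies at their magnetizations, since without flux the ground state is positive
and nondegenerate. The first identity thus says that the spin gap equals the
energy needed to thread a flux $2\pi(1+s)$. The second says that the phonon
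$E^*$ is degenerate with a state of magnetization one, which marks it as the
spin wave.

The stiffness and the susceptibility are the coefficients in \cite{rs}
\begin{equation}
E(m,\varphi)-E(0,0)\simeq\frac1{2L}\left[\chi^{-1}m^2+D\Phi^2\right].
\label{quad}
\end{equation}
On a finite ring one has to specify the levels from which they are read off. We
define $D_L$ and $\chi_L$ by fitting Eq.~(\ref{quad}) to two energy differences,
\begin{align}
2L\left[E(1,0)-E(0,g)\right]&=\chi_L^{-1}-4\pi^2g^2D_L,\\
2L\left[E(1,1)-E(0,1-g)\right]&=\chi_L^{-1}+4\pi^2\left[1-(1-g)^2\right]D_L .
\end{align}
The spin wave velocity is defined independently, from the energy of one phonon
of momentum $2\pi/L$ on top of its own Fermi sea,
\begin{equation}
\frac{2\pi}Lv_L=E^*-E(0,1-g).
\end{equation}
By Eq.~(\ref{two}), the two left-hand sides above equal $0$ and $4\pi v_L$.
Solving for the two coefficients, we find $D_L=v_L/2\pi g$ and arrive at
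\begin{equation}
D_L\chi_L^{-1}=v_L^2,\qquad \chi_L^{-1}=2\pi(1+s)\,v_L,
\label{final}
\end{equation}
for every even $N$, every $L$ and all $-1<s<0$, with no correction term.

Now let $L\to\infty$ at fixed density, and suppose that a stiffness $D$ exists,
in the sense that $E(m,\varphi)-E(m,0)=D\Phi^2/2L+o(1/L)$ for
$(m,\varphi)=(0,g)$, $(0,1-g)$ and $(1,1)$. The first identity in
Eq.~(\ref{two}) shows that $2L[E(1,0)-E(0,0)]$ has the limit
$\chi^{-1}=4\pi^2g^2D$. It follows that $D_L\to D$, $\chi_L^{-1}\to\chi^{-1}$
and $v_L\to v_s=2\pi gD$. Both results of Ref.~\cite{rs} are recovered, and
neither the existence of $\chi$ nor that of $v_s$ has to be assumed.

The duality reaches well beyond these two levels. With $m'=0$, it places the
ground state energy at every magnetization, up to saturation, in the spectrum of
the neutral ring with flux $2\pi(1+s)m$. It holds also for $s>0$, where unlike
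particles bind. Since multiplicities are included, the partition function of the
sector $(m',gm)$ is at least that of $(m,gm')$ at every temperature. For rational
$g$, both fluxes are multiples of $2\pi$ whenever $m$ and $m'$ are multiples of
the denominator. The ring without flux then has exact degeneracies of the
internal energy between different magnetizations.

As a check, take $N=2$ and $\theta=\kappa(x_1-x_2)$. For $m=1$ the leading term
of $W$ is $2g(1-g)\epsilon^2\cos\theta$, and
$\langle\cos\theta\rangle=-g/(1+g)$. For $m=0$ and $\varphi=g$ it is
$2g(1-g)\epsilon\cos\theta$, which enters at second order with energy
denominators $1\pm g$. Both levels are shifted by
$-2g^2(1-g)\epsilon^2/(1+g)$, as Eq.~(\ref{two}) requires.

Finally, let us separate what has been proved from what has been assumed.
Equations (\ref{dual}), (\ref{two}) and (\ref{final}) hold unconditionally for
the Hamiltonian (\ref{ham}). The levels with flux are defined by continuation in
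$L$. They are the lowest in their sectors at small $L$, but we have not excluded
crossings at larger $L$. Nor have we proved their quadratic dependence on the
flux as $L\to\infty$. This is the only input needed to identify $D_L$ and
$\chi_L$ with the thermodynamic response coefficients.

\end{document}
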